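\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\1}{{\bf 1}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Extremal $N=1$ VOSAs]{Quadratic spaces and extremal $N=1$ vertex
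operator superalgebras of central charges 36 and 48}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2007, Witten \cite{Wi} proposed that pure supergravity in three dimensions
is dual to holomorphic $N=1$ vertex operator superalgebras of central charge
$12k$ with no superconformal primary vector of positive weight less than $k/2$.
Such extremal algebras were known for $k=1$ and $k=2$. In this article, we
settle the existence problem for $k=3$ and $k=4$ by constructing unitary
examples. Each is a simple current extension of a vertex operator algebra
whose irreducible modules form a quadratic space over $\F_2$. These spaces
have dimensions $22$ and $32$, and they come from a triply even code of length
$72$ and from a subgroup of $(2^{1+10}_+)^3$, respectively. We also prove that
a framed extremal $N=1$ vertex operator superalgebra of central charge $12k$
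exists if and only if $k\le 3$.
\end{abstract}
\maketitle

\section*{Introduction}
A basic problem on self-dual codes and unimodular lattices is to find examples
with no short vectors. For holomorphic vertex operator superalgebras (VOSAs)
with an $N=1$ superconformal structure, the corresponding problem was raised by
Witten \cite[Section 3]{Wi}. He argued that the dual of pure three-dimensional
supergravity has central charge $c=12k$, $k\in\Z_{>0}$, and that its
superconformal primary vectors other than the vacuum have weight at least the
black hole threshold $c/24=k/2$. We call such a VOSA \emph{extremal}. Its
character is determined by $k$ and by the number $s$ of primary vectors of
weight exactly $k/2$, which is a free parameter in \cite{Wi}.

Witten identified examples for $k=1$ and $k=2$. They are the supermoonshine
module $V^{f\natural}$ (\cite{FLM,Du}) and the $N=1$ VOSA of Dixon, Ginsparg
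and Harvey \cite{DGH88}. To our knowledge, no example with $k\ge3$ has been
constructed (cf.\ \cite{FH}). Tensor products of the two known examples are not
extremal for $k\ge 3$: the weight one subspace of $V^{f\natural}$ is non-zero,
and every tensor factor contributes its own vector of weight $3/2$.
H\"ohn \cite{Ho} obtained upper bounds for the least weight of a primary vector,
and studied whether the Monster can act on a hypothetical example with $k=4$.
Many holomorphic $N=1$ VOSAs of central charge $12k$ are constructed in
\cite{GJF,Pe}, where the aim is to control the Witten index. More recently,
Yoshida \cite{Yo} showed that the divisibility of this index predicted by
topological modular forms restricts the parameter $s$.

In this article, we apply the method that Lam and Shimakura \cite{LS} used to
construct holomorphic vertex operator algebras (VOAs) of central charge $24$
(see also \cite{Sh}). One looks for a VOA $W$ whose irreducible modules form a
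quadratic space $R(W)$ over $\F_2$. The holomorphic extensions of $W$ then
correspond to subspaces of $R(W)$, and their subspaces of small weight can be
read off from the types of vectors that occur. In our setting, the $N=1$
structure determines a non-singular vector of $R(W)$, and we work in its
orthogonal complement. The difficulty is to find $W$ small enough to have no
primary vector below the threshold, while $R(W)$ remains a quadratic space and
the modules to be adjoined have large lowest weights. We find such a $W$ for
$k=3$ and for $k=4$, and obtain the following.

\begin{theorem}\label{main}
\begin{enumerate}[{\rm (1)}]
\item There exists a unitary holomorphic $N=1$ VOSA $V$ of central charge $36$
with $V_{1/2}=V_1=0$. It is framed, and $\dim V_{3/2}=48$.
\item There exists a unitary holomorphic $N=1$ VOSA $V$ of central charge $48$
such that $V_{1/2}=V_1=0$ and $V_{3/2}$ is spanned by the $N=1$ vector.
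\end{enumerate}
In particular, extremal $N=1$ VOSAs of central charge $12k$ exist for all
$k\le4$ (see Table \ref{T1}). Moreover, a framed one exists if and only if
$k\le3$.
\end{theorem}

\begin{table}[bht]
\caption{\bf Extremal $N=1$ VOSAs of central charge $12k$}\label{T1}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$k$ & $c$ & $\dim V_{1/2}$ & $\dim V_1$ & $\dim V_{3/2}$ & Ref.\\ \hline\hline
$1$ & $12$ & $0$ & $276$ & $2048$ & \cite{FLM,Du}\\ \hline
$2$ & $24$ & $0$ & $0$ & $4096$ & \cite{DGH88}\\ \hline
$3$ & $36$ & $0$ & $0$ & $48$ & Theorem \ref{T36}\\ \hline
$4$ & $48$ & $0$ & $0$ & $1$ & Theorem \ref{T48}\\ \hline
\end{tabular}
\end{center}
\end{table}

In \cite{Ho}, the word extremal is reserved for the case $s=0$. Our two
examples have $s>0$, so they are not extremal in that narrower sense. For
$k=3$ and $4$, the value $s=0$ is excluded by the conjectural divisibility
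mentioned above (Remark \ref{Rs}). The existence problem for $k\ge5$ remains
open.

This article is arranged as follows. In Section 1, we prove two lemmas on
quadratic spaces and fix our conventions for VOSAs, free fermions and lattice
VOAs. In Section 2, we give a condition for $R(W)$ to be a quadratic space, and
a criterion for $W$ to have a holomorphic $N=1$ extension with no new vectors
of weight less than $2$. In Section 3, the criterion is applied to a code VOA
of central charge $36$, and the statement on framed VOSAs is proved. In Section
4, we study an action of the extraspecial group $2^{1+10}_+$ on the lattice VOA
$V_{D_{16}^+}$. In Section 5, three copies of this action are combined to give
the example of central charge $48$.

\section{Preliminary}

\begin{center}
{\bf Notations}

\medskip
\begin{small}
\begin{tabular}{ll}
$\langle\ ,\ \rangle$ & The symplectic form of a quadratic space over $\F_2$.\\
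$\cS^\perp$ & The subspace orthogonal to $\cS$.\\
$D_n^+$ & The even unimodular lattice $D_n\cup(D_n+\frac12(1^n))$, $n\in8\Z$.\\
$F(n)$ & The VOSA of $n$ free fermions.\\
$[M]$ & The class of a module $M$ up to isomorphism.\\
$R(W)$ & The set of classes of irreducible $W$-modules.\\
$\tau$ & An $N=1$ vector.\\
$V_{\bar0}$, $V_{\bar1}$ & The even and odd parts of a VOSA $V$.\\
$V^G$ & The subalgebra of $V$ fixed by a group $G$.\\
$V_L$ & The VOSA of a positive definite integral lattice $L$.\\
$\fV(\cS)$ & The $W$-module $\bigoplus_{[M]\in\cS}M$, for $\cS\subset R(W)$.\\
$X(g)$ & The irreducible $g$-twisted module of a holomorphic VOA $X$.
\end{tabular}
\end{small}
\end{center}

\subsection{Quadratic spaces}
Let $(R,q)$ be a non-singular quadratic space of dimension $2r$ over $\F_2$,
with symplectic form $\langle a,b\rangle=q(a+b)+q(a)+q(b)$. We call $a\in R$
\emph{singular} if $q(a)=0$, and \emph{non-singular} otherwise. A subspace $S$
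is \emph{totally singular} if $q(S)=0$, and \emph{isotropic} if
$S\subset S^\perp$. An isotropic subspace has dimension at most $r$, with
equality exactly when $S=S^\perp$. Every maximal isotropic subspace of a
non-degenerate symplectic space has a complement which is maximal isotropic.

\begin{lemma}\label{Laff}
Every affine subspace of $R$ of dimension greater than $r$ contains a
non-singular vector.
\end{lemma}
\begin{proof}
If $q$ vanishes on $a+S$, then
$\langle x,y\rangle=q(a)+q(a+x)+q(a+y)+q(a+x+y)=0$ for all $x,y\in S$.
Hence $\dim S\le r$.
\end{proof}

\begin{lemma}\label{Ladd}
Assume that $\dim R=10$. Let $B$ be an elementary abelian $2$-group, and let
$f$ be a map from the set of non-singular vectors of $R$ to $B$. Assume that
$f(x)f(y)=f(x+y)$ whenever $x,y$ are non-singular and $\langle x,y\rangle=1$.
Then $f$ extends to a homomorphism $R\to B$.
\end{lemma}
\begin{proof}
Let $u$ be singular. By Lemma \ref{Laff}, there is a non-singular
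$x\in u^\perp$. Then $x+u$ is non-singular, and we set $f(u)=f(x)f(x+u)$.

Let us show that this does not depend on $x$. Let $y\in u^\perp$ be
non-singular. If $\langle x,y\rangle=1$, then
\[
f(x)f(y)=f(x+y)=f(x+u)f(y+u),
\]
so $x$ and $y$ give the same value. In general, the equations
$\langle w,u\rangle=0$ and $\langle w,x\rangle=\langle w,y\rangle=1$ are
consistent because $x,y\notin\F_2u$. They define an affine subspace of
dimension at least $7$, which contains a non-singular $w$. Then $x$, $w$ and
$y$ all give the same value.

Thus $f(a)f(b)f(a+b)=1$ whenever two of $a,b,a+b$ are non-singular. In the
remaining case, we may assume that $a$ and $b$ are singular. Take a
non-singular $x$ orthogonal to both. Then $x+a$ and $x+b$ are non-singular, and
$f(a)f(b)=f(x+a)f(x+b)=f(a+b)$.
\end{proof}

\subsection{Vertex operator superalgebras}
All VOSAs $V=\bigoplus_{n\in\frac12\Z_{\ge0}}V_n$ are defined over $\C$, and
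satisfy $V_0=\C\1$ and $V_{\bar0}=\bigoplus_{n\in\Z}V_n$. We write
$Y(v,z)=\sum_n v_{(n)}z^{-n-1}$, and we denote the conformal vector by $\omega$.
A VOA is \emph{strongly rational} if it is simple, self-dual, rational and
$C_2$-cofinite. A simple VOSA $V$ is \emph{holomorphic} if $V_{\bar0}$ is
strongly rational and $V$ is the only irreducible $V$-module, up to parity. A
VOSA of central charge $n/2$ is \emph{framed} if it has a subVOA
$L(1/2,0)^{\otimes n}$ containing $\omega$.

An \emph{$N=1$ vector} is a vector $\tau\in V_{3/2}$ such that the operators
$G(r)=\tau_{(r+1/2)}$ and $L(n)=\omega_{(n+1)}$ satisfy the Neveu--Schwarz
relations
\begin{equation}\label{NS}
\begin{split}
[L(n),G(r)]&=(n/2-r)G(n+r),\\
G(r)G(r')+G(r')G(r)&=2L(r+r')+\tfrac{c}{3}\left(r^2-\tfrac14\right)\delta_{r+r',0}.
\end{split}
\end{equation}
The pair $(V,\tau)$ is an \emph{$N=1$ VOSA}. It is \emph{unitary} if $V$ is a
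unitary VOSA and $G(r)^\dagger=G(-r)$ for all $r$.

\begin{definition}\label{Dext}
A holomorphic $N=1$ VOSA $(V,\tau)$ of central charge $12k$ is \emph{extremal}
if $V_n$ lies in the subalgebra generated by $\tau$ for every $n<k/2$.
\end{definition}

For $k=3$, this means that $V_{1/2}=V_1=0$. For $k=4$, it means in addition
that $V_{3/2}=\C\tau$.

\subsection{Free fermions and lattice VOAs}\label{Sfer}
Let $F(n)$ be the unitary VOSA of central charge $n/2$ generated by free
fermions $\psi_1,\dots,\psi_n$ (\cite{Ka}). The orthogonal group of $\R^n$ acts
on it. We write $\psi_a\psi_b\cdots$ for $\psi_a(-1/2)\psi_b(-1/2)\cdots\1$.
The subspaces of weights $1/2$, $1$ and $3/2$ have the bases
\begin{equation}\label{basis}
\{\psi_a\},\qquad \{\psi_a\psi_b\mid a<b\},\qquad
\{L(-1)\psi_a\}\cup\{\psi_a\psi_b\psi_c\mid a<b<c\}.
\end{equation}

\begin{lemma}\label{Ltau}{\rm (cf.\ \cite{GO,ABKW})}
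Let $\{1,\dots,n\}$ be partitioned into ordered triples $(a,b,c)$. Then the sum
$\tau=\sqrt{-1}\sum\psi_a\psi_b\psi_c$ over these triples makes $F(n)$ a unitary
$N=1$ VOSA.
\end{lemma}

A choice of orthonormal basis of $\R^{2n}$ gives isomorphisms
$F(2n)\cong V_{\Z^n}$ and $F(2n)_{\bar0}\cong V_{D_n}$. By exponentiating zero
modes, $\Spin(2n)$ acts on every $V_{D_n}$-module. Each element of $\Spin(2n)$
is conjugate to
\[
t(h)=\exp(2\pi\sqrt{-1}\,h_{(0)})
\]
for some $h\in\R^n$. The image of $t(h)$ in $\SO(2n)$ is the rotation with
angles $2\pi h_i$, and $t(h)=1$ if and only if $h\in D_n$. The kernel of
$\Spin(2n)\to\SO(2n)$ is generated by $z=t((1,0^{n-1}))$.

Now let $L=(D_n^+)^{\oplus l}$ with $n\in8\Z$. Then $X=V_L$ is a unitary
holomorphic VOA (\cite{DL}), on which $\Spin(2n)^l$ acts by unitary
automorphisms. The element $t(h)$, $h\in\R^{nl}$, acts trivially if and only if
$h\in L$. Suppose that $g\in\Aut(X)$ is induced by a conjugate of $t(h)$ and
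that $g^2=1$. Then $2h\in L$, and $X(g)$ is a conjugate of $V_{h+L}$
(\cite{DM94}). We set
\[
\nu(g)=\min\{|h+\lambda|^2\mid\lambda\in L\}.
\]
The lowest weight of $X(g)$ is $\nu(g)/2$. Since $(2h,L)\subset\Z$, we have
$\nu(g)\in|h|^2+\Z$, and all weights of $X(g)$ lie in $\nu(g)/2+\frac12\Z$.

\section{Quadratic spaces and holomorphic $N=1$ extensions}
In this section, we adapt the description of holomorphic extensions in
\cite{LS,Sh} to $N=1$ VOSAs.

\subsection{Simple current extensions}
\begin{definition}
A unitary strongly rational VOA $W$ is \emph{of binary type} if every
irreducible $W$-module is a unitarizable self-dual simple current with weights
in $\frac12\Z$. In this case, $R(W)$ is a vector space over $\F_2$ under the
fusion product $\boxtimes$. We define $q_W([M])\in\F_2$ to be twice the lowest
weight of $M$, modulo $2$.
\end{definition}

The following proposition collects known results.

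\begin{proposition}\label{Pext}
Let $W$ be a VOA of binary type. Then the following hold:
\begin{enumerate}[{\rm (1)}]
\item $(R(W),q_W)$ is a non-singular quadratic space;
\item If $\cS$ is an isotropic subspace of $R(W)$, then the $W$-module
$\fV(\cS)$ has a structure of a simple VOSA, unique up to an isomorphism fixing
$W$. It is holomorphic if $\cS=\cS^\perp$;
\item The unitary structure of $W$ extends to $\fV(\cS)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By unitarity, each irreducible module other than $W$ has positive lowest
weight. Hence (1) follows from \cite[Section 3]{EMS}.

The form $q_W$ is linear on $\cS$, and its kernel $\cS_0$ is totally singular.
By \cite[Section 4]{EMS}, $\fV(\cS_0)$ is a strongly rational VOA. If
$\cS\neq\cS_0$, then $\fV(\cS)$ is its extension by a simple current of order
$2$ with weights in $\frac12+\Z$, which is a VOSA by \cite{CKL}. The irreducible
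$\fV(\cS)$-modules are indexed by $\cS^\perp/\cS$ (\cite{CKM}). This gives (2).

By \cite{Gu}, the canonical form on the fusion product of two unitary modules
is positive whenever that product is irreducible and unitarizable. Hence $W$ is
completely unitary (see also \cite{OA} for arbitrary unitary strongly rational
VOAs). Every simple VOSA extension of CFT type of a completely unitary VOA is a
unitary extension (\cite{CGGH}, cf.\ \cite{Ga}), which gives (3).
\end{proof}

\begin{remark}\label{Rloc}
Let $\cT$ be a totally singular subspace of $R(W)$, and let $M$ be an
irreducible $W$-submodule of an untwisted $\fV(\cT)$-module. For $[N]\in\cT$,
the action of $N$ on $M$ is a non-zero intertwining operator with integral
powers of the variable. Hence $M$ and $N\boxtimes M$ have the same weights
modulo $\Z$. Thus $[M]\in\cT^\perp$.
\end{remark}

\subsection{Fixed point subVOAs of binary type}
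\begin{proposition}\label{Porb}
Let $X=V_L$ with $L=(D_n^+)^{\oplus l}$, and let $A$ be an elementary abelian
subgroup of order $2^r$ of the image of $\Spin(2n)^l$ in $\Aut(X)$. Assume that
$\nu(g)\in\Z$ for all $g\in A$. Then the following hold:
\begin{enumerate}[{\rm (1)}]
\item Every irreducible $X^A$-module occurs in $X(g)$ for some $g\in A$;
\item $X^A$ is of binary type, and $\dim R(X^A)=2r$.
\end{enumerate}
\end{proposition}
\begin{proof}
The VOA $X^A$ is a unitary subVOA of $X$, and it is strongly rational by
\cite{CM}. Then (1) follows from \cite{DRX}. By (1) and the assumption, all
irreducible $X^A$-modules have weights in $\frac12\Z$. They are unitarizable
because $V_{h+L}$ is a unitary module for the lattice VOA fixed by $t(h)$
(\cite{DL}).

By \cite{DNR}, the module category of $X^A$ is equivalent, as a modular tensor
category, to the Drinfeld center of $\mathrm{Vec}_A^\alpha$ for some
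$\alpha\in H^3(A,\C^\times)$. Let $x_1,\dots,x_r$ be coordinates on
$A\cong\F_2^r$. We may represent $\alpha$ by a product of distinct cocycles of
the forms
\[
(-1)^{x_ix_i'x_i''},\qquad (-1)^{x_ix_j'x_j''}\ \ (i<j),\qquad
(-1)^{x_ix_j'x_m''}\ \ (i<j<m)
\]
(cf.\ \cite{GMN}). For every $x\in A$, the center has a simple object of degree
$x$, and the square of its twist is $\alpha(x,x,x)$. All twists are $\pm1$, so
$\alpha(x,x,x)=1$ for all $x$. Since the functions $x_i$, $x_ix_j$ and
$x_ix_jx_m$ on $\F_2^r$ are linearly independent, $\alpha$ is trivial. Hence the
simple objects are invertible and form the group
$A\times\mathrm{Hom}(A,\C^\times)$, which proves (2).
\end{proof}

\subsection{Extensions with an $N=1$ vector}
\begin{theorem}\label{Tcrit}
Let $W$ be a VOA of binary type with $\dim R(W)=2r$. Let $(W\oplus M,\tau)$ be
an $N=1$ VOSA whose odd part $M$ is an irreducible $W$-module, and set $m=[M]$.
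Assume that there is a totally singular subspace $\cT$ of $m^\perp$ such that
\begin{enumerate}[{\rm (a)}]
\item $\dim\cT=r-1$;
\item every element of $m^\perp\setminus\cT^\perp$ has lowest weight at least
$2$.
\end{enumerate}
Then $W\oplus M$ is contained in a holomorphic $N=1$ VOSA $(V,\tau)$ with
\[
V_n=(W\oplus M)_n\quad\text{for all } n<2.
\]
Moreover, $(V,\tau)$ is unitary if $\dim M_{3/2}=1$, or if $(W\oplus M,\tau)$ is
unitary for a unitary structure extending that of $W$.
\end{theorem}
\begin{proof}
Since $m$ is non-singular, $m\notin\cT$. Hence $\cU=\cT\oplus\F_2m$ is isotropic
of dimension $r$, and
\begin{equation}\label{EU}
\cU=\cU^\perp=m^\perp\cap\cT^\perp.
\end{equation}
The symplectic space $m^\perp/\F_2m$ is non-degenerate of dimension $2r-2$, and
$\cU/\F_2m$ is a maximal isotropic subspace of it. Choose a maximal isotropic
complement, and let $\cS$ be its preimage in $m^\perp$. Then $\cS=\cS^\perp$ and
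$\cS\cap\cU=\F_2m$.

By Proposition \ref{Pext}, $V=\fV(\cS)$ is a holomorphic VOSA. Since
$\tau_{(2)}\tau\neq0$, the VOSA $W\oplus M$ is simple, and we may identify it
with the subalgebra $\fV(\F_2m)$ of $V$. Thus $\tau$ is an $N=1$ vector of $V$.
By \eqref{EU}, we have $\cS\setminus\F_2m\subset m^\perp\setminus\cT^\perp$.
Hence $V_n=(W\oplus M)_n$ for $n<2$ by (b).

By Proposition \ref{Pext} (3), $V$ is a unitary VOSA. Let $\theta$ be its PCT
operator. We claim that $\theta\tau\in\C\tau$ under either of the last two
assumptions. This is clear if $\dim M_{3/2}=1$. In the other case, $\theta$
preserves $M$, since $M$ is self-dual and has multiplicity one in $V$. By
Schur's lemma, $\theta$ agrees on $M$ with the given PCT operator up to a
scalar, and the claim follows. Therefore $G(j)^\dagger=\mu G(-j)$ for all $j$,
where $|\mu|=1$. Since $\|G(-3/2)\1\|^2=2c\mu/3$ is positive, we obtain $\mu=1$.
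\end{proof}

\section{Framed $N=1$ VOSAs associated to a triply even code of length $72$}
In this section, we construct an extremal $N=1$ VOSA of central charge $36$. We
then determine the central charges of all framed extremal $N=1$ VOSAs.

\subsection{A triply even code of length $72$}
The plane $\F_8^2$ has nine one-dimensional subspaces. Choose generators
$u_{ij}$, $1\le i,j\le3$, for them. Any three of the $u_{ij}$ satisfy a linear
relation with non-zero coefficients. After rescaling, we may therefore assume
that
\begin{equation}\label{Erow}
u_{i1}+u_{i2}+u_{i3}=0\qquad(i=1,2,3).
\end{equation}
Let $E$ be the $4$-dimensional space of $3\times3$ matrices over $\F_2$ whose
row sums and column sums are all zero. Its non-zero elements have weight $4$ or
$6$.

\begin{notation}
Set $\Omega=\{(i,j,x)\mid 1\le i,j\le3,\ x\in\F_8\}$, so that $|\Omega|=72$. For
$e\in E$ and an $\F_2$-linear map $\lambda:\F_8^2\to\F_2$, define
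$d_{e,\lambda}\in\F_2^\Omega$ by
\[
d_{e,\lambda}(i,j,x)=e_{ij}+\lambda(xu_{ij}).
\]
Let $D$ be the binary code consisting of all $d_{e,\lambda}$. We identify binary
words with their supports.
\end{notation}

\begin{lemma}\label{Lcode}
The following hold:
\begin{enumerate}[{\rm (1)}]
\item $\dim D=10$, and every non-zero codeword has weight $32$, $40$ or $48$;
\item $D^\perp$ has no codeword of weight $1$ or $2$, and it has exactly $48$
codewords of weight $3$;
\item $D^\perp$ contains the $24$ triples $\{(i,1,x),(i,2,x),(i,3,x)\}$, which
partition $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\lambda=0$, then $\wt(d_{e,\lambda})=8\,\wt(e)$. If $\lambda\neq0$, then
$\lambda$ is the trace of a non-zero $\F_8$-linear form, so it vanishes on
exactly one of the subspaces $\F_8u_{ij}$. That pair $(i,j)$ contributes $0$ or
$8$ to the weight, and each of the other eight pairs contributes $4$. Hence the
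weight is $32$ or $40$. In particular, $(e,\lambda)\mapsto d_{e,\lambda}$ is
injective, and we obtain (1).

A set $\{(i_t,j_t,x_t)\}$ lies in $D^\perp$ if and only if
\begin{equation}\label{Edual}
\sum_te_{i_tj_t}=0\ \text{ for all } e\in E
\qquad\text{and}\qquad\sum_tx_tu_{i_tj_t}=0.
\end{equation}
The nine linear forms $e\mapsto e_{ij}$ are the nine tensors of rank one in
$E^*\cong\F_2^2\otimes\F_2^2$. So they are non-zero and distinct, and three of
them have sum zero exactly when the positions form a row or a column. Hence no
set of size $1$ satisfies \eqref{Edual}. For a set of size $2$, the first
condition gives $(i_1,j_1)=(i_2,j_2)$ and the second gives $x_1=x_2$, a
contradiction. For a set of size $3$, there are $6$ choices of a row or column.
For each of them, the second condition defines the kernel of a surjection
$\F_8^3\to\F_8^2$, which has $8$ elements. This proves (2). Finally, (3) follows
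from \eqref{Erow} and \eqref{Edual}.
\end{proof}

\begin{remark}
We do not claim that $D$ is new. It is the binary form of an additive
quaternary code of length $24$ and minimum weight $16$, and it is an instance of
the switching construction for divisible codes (cf.\ \cite{HKK}).
\end{remark}

\subsection{The code VOA and its quadratic space}
Let $F=F(72)$, with fermions indexed by $\Omega$. A word $d\in\F_2^\Omega$ acts
on $F$ by $\psi_a\mapsto(-1)^{d(a)}\psi_a$. Let $\tau$ be the $N=1$ vector given
by Lemma \ref{Ltau} for the partition in Lemma \ref{Lcode} (3). Then
$\tau\in F^D$.

As a module for $T=L(1/2,0)^{\otimes72}$, we have
$F=\bigoplus_{\gamma\in\F_2^\Omega}F_\gamma$, where
$F_\gamma=\bigotimes_{a\in\Omega}L(1/2,\gamma(a)/2)$. Let $C$ be the even weight
subcode of $D^\perp$. Then $C^\perp=D\cup(D+(1^{72}))$, and $\dim C^\perp=11$.
For a coset $\gamma+C$, set $F_{\gamma+C}=\bigoplus_{\delta\in\gamma+C}F_\delta$.
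Then $W=F_C$ is the code VOA of $C$, and the $F_{\gamma+C}$ are pairwise
non-isomorphic irreducible $W$-modules (\cite{Mi}). Let $\gamma_0$ be one of the
$24$ triples, and set $M=F_{\gamma_0+C}$. Then
\[
F^D=W\oplus M.
\]

\begin{lemma}\label{Lbin}
The VOA $W$ is of binary type, and $\dim R(W)=22$.
\end{lemma}
\begin{proof}
View $C^\perp$ as a group of diagonal matrices in $\SO(80)$ which act trivially
on the last eight coordinates, and let $A$ be its preimage in $\Spin(80)$. By
Lemma \ref{Lcode} (1), every word in $C^\perp$ has weight $w\in8\Z$. Each lift
of such a word is conjugate to $t(h)$ for some
\[
h\in\tfrac12(1^{w/2},0^{40-w/2})+\Z^{40}.
\]
Here $2h\in D_{40}$ and $|h|^2\in w/8+\Z=\Z$. Hence $A$ has exponent $2$, so it
is elementary abelian of order $2^{12}$.

Let $X=V_{D_{40}^+}$. The only non-trivial element of $\Spin(80)$ acting
trivially on $X$ lies over $-1\in\SO(80)$. Thus $A$ acts faithfully. By
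Proposition \ref{Porb}, $X^A$ is of binary type and $\dim R(X^A)=24$. Since
$z\in A$ and $(1^{72})\in C^\perp$, we have
\[
X^A=(F(80)_{\bar0})^{C^\perp}=W\otimes F(8)_{\bar0}.
\]
The irreducible modules and fusion rules of a tensor product are the products
of those of the factors (\cite{FHL,DMZ}), and $F(8)_{\bar0}\cong V_{D_4}$ has
four irreducible modules. The lemma follows.
\end{proof}

\begin{theorem}\label{T36}
There exists a unitary framed holomorphic $N=1$ VOSA $V$ of central charge $36$
such that $V_{1/2}=V_1=0$ and $\dim V_{3/2}=48$.
\end{theorem}
\begin{proof}
Let $N$ be an irreducible $W$-module, and let $\bigotimes_aL(1/2,h_a)$ be an
irreducible $T$-submodule containing a vector of lowest weight. Set
$\beta=\{a\in\Omega\mid h_a=1/16\}$. Then the lowest weight of $N$ is at least
$\wt(\beta)/16$.

Fusion with $L(1/2,1/2)$ fixes $L(1/2,1/16)$ and interchanges $L(1/2,0)$ and
$L(1/2,1/2)$ (\cite{DMZ}). Hence fusion with $F_{\gamma+C}$ changes the weights
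of $N$ by $|\gamma\setminus\beta|/2$ modulo $\Z$. Since
$q_W([F_{\gamma+C}])\equiv|\gamma|$, we obtain
\begin{equation}\label{Epair}
\langle[N],[F_{\gamma+C}]\rangle\equiv|\beta\cap\gamma|\pmod2.
\end{equation}
Taking $\gamma\in C$, we see that $\beta\in C^\perp$.

Set $m=[M]$ and $\cT=\{[F_{\gamma+C}]\mid\wt(\gamma)\in2\Z\}$. Then $\cT$ is a
totally singular subspace of dimension $10$, and $\cT\subset m^\perp$ by
\eqref{Epair}. Assume that $[N]\in m^\perp\setminus\cT^\perp$. By \eqref{Epair},
$|\beta\cap\gamma_0|$ is even. Since $\gamma_0\in D^\perp$ has odd weight, this
gives $\beta\in D$. Also $\beta\neq0$ because $[N]\notin\cT^\perp$. By Lemma
\ref{Lcode} (1), the lowest weight of $N$ is at least $32/16=2$.

By Lemma \ref{Lbin} and Theorem \ref{Tcrit}, there is a unitary holomorphic
$N=1$ VOSA $V$ containing $F^D$ such that $V_n=(F^D)_n$ for $n<2$. It is framed
since it contains $T$. The dimensions follow from \eqref{basis} and Lemma
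\ref{Lcode} (2).
\end{proof}

\subsection{Central charges of framed extremal $N=1$ VOSAs}
\begin{proposition}\label{Pframe}
There exists a framed extremal $N=1$ VOSA of central charge $12k$ if and only if
$k\le3$.
\end{proposition}
\begin{proof}
For $k=1$ and $k=2$, we may take $V^{f\natural}\cong V_{D_{12}^+}$
(\cite{Du,GJF}) and its tensor square. They are framed and have no vectors of
weight $1/2$. For $k=3$, we use Theorem \ref{T36}.

Suppose that $(V,\tau)$ is framed and extremal with $k\ge4$. Then $V_{1/2}=0$
and $V_{3/2}=\C\tau$. Let $e$ be the conformal vector of one factor $L(1/2,0)$
of the frame. Then $L(2)e=\frac14\1$, and $e_{(1)}\tau=h\tau$ for some
$h\in\{0,\frac12,\frac1{16}\}+\Z_{\ge0}$. Since $V_{1/2}=0$, we have
$G(3/2)e=0$, and skew symmetry gives $e_{(1)}\tau=G(1/2)e$. By \eqref{NS},
\[
8kh\1=G(3/2)(h\tau)=G(3/2)G(1/2)e=2L(2)e=\tfrac12\1.
\]
Hence $h=1/(16k)$, which is a contradiction.
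\end{proof}

\section{The extraspecial group $2^{1+10}_+$ and the VOA $V_{D_{16}^+}$}
By Proposition \ref{Pframe}, an extension of a code VOA cannot be extremal when
$c=48$. We will instead use a non-abelian group which also permutes the
fermions. Non-abelian orbifolds were used in a similar way in \cite{GK} to
reduce the number of vectors of small weight in holomorphic VOAs. In this
section, we prepare one of three tensor factors.

Let $\{e_x\mid x\in\F_2^5\}$ be an orthonormal basis of $\R^{32}$. For
$a,b\in\F_2^5$, define an orthogonal transformation $g(a,b)$ by
\[
g(a,b)e_x=(-1)^{a\cdot x}e_{x+b}.
\]
Then
\begin{equation}\label{Emult}
g(a,b)g(a',b')=(-1)^{a\cdot b'}g(a+a',b+b'),
\end{equation}
and $Q=\{\pm g(a,b)\}$ is the extraspecial group $2_+^{1+10}$. The quotient
$P=Q/\{\pm1\}=\F_2^5\oplus\F_2^5$ is a non-singular quadratic space with the
form $\kappa(a,b)=a\cdot b$. Two elements of $Q$ anticommute if and only if
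their images in $P$ are not orthogonal. An element over a non-zero singular
vector is an involution of trace $0$. An element over a non-singular vector is
skew-symmetric with square $-1$, and we call it a \emph{complex structure}. In
particular, $Q\subset\SO(32)$.

Let $\tilde Q$ be the preimage of $Q$ in $\Spin(32)$. A complex structure
$g\in Q$ may also be viewed as an element of the Lie algebra
$\mathfrak{so}(32)$. It therefore has the distinguished lift
\[
\hat g=\exp(\tfrac{\pi}{2}g)\in\tilde Q.
\]

\begin{lemma}\label{Llift}
Let $g,g'\in Q$ be complex structures. Then the following hold:
\begin{enumerate}[{\rm (1)}]
\item If $g$ and $g'$ anticommute, then $\hat g\,\hat g'=\widehat{gg'}$;
\item $\hat g$ and $\hat g'$ are conjugate in $\Spin(32)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that $g$ and $g'$ anticommute. Then $\mathbf{i}\mapsto g$,
$\mathbf{j}\mapsto g'$ defines a homomorphism from the group of unit quaternions
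to $\SO(32)$. Since that group is simply connected, the homomorphism lifts to
$\Spin(32)$. The lift sends $\mathbf{i}=\exp(\frac\pi2\mathbf{i})$, $\mathbf{j}$
and $\mathbf{k}$ to $\hat g$, $\hat g'$ and $\widehat{gg'}$. This proves (1). It
also proves (2) in this case, because $\mathbf{i}$ and $\mathbf{j}$ are
conjugate. In general, Lemma \ref{Laff} gives a complex structure in $Q$ which
anticommutes with both $g$ and $g'$. Hence (2) holds.
\end{proof}

Fix a complex structure $g_0\in Q$. Using an orthonormal basis adapted to $g_0$,
we identify $F(32)_{\bar0}$ with $V_{D_{16}}$ so that
$\hat g_0=t(\frac14(1^{16}))$. Set
\[
Y=V_{D_{16}^+}\qquad\text{and}\qquad\zeta=\hat g_0^2=t(\tfrac12(1^{16})).
\]
Then $\zeta$ is a central involution over $-1$, and it generates the kernel of
the action of $\Spin(32)$ on $Y$. Let $B=\tilde Q/\langle\zeta\rangle\subset
\Aut(Y)$. The natural map $B\to P$ has kernel $\langle z\rangle$ of order $2$.

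\begin{proposition}\label{PB}
The group $B$ is elementary abelian. There is a homomorphism $f:P\to B$ which
splits $B\to P$ and has the following properties:
\begin{enumerate}[{\rm (1)}]
\item If $p\in P$ is singular and non-zero, then $\nu(f(p))$ and $\nu(zf(p))$
are integers greater than or equal to $2$;
\item If $p\in P$ is non-singular, then $\nu(f(p))\in\Z$ and
$\nu(zf(p))\in\frac12+\Z$, and both are at least $1$.
\end{enumerate}
Moreover, $\nu(z)=1$.
\end{proposition}
\begin{proof}
An element of $\tilde Q$ over a non-zero singular vector is conjugate to $t(h)$
with $h\in\frac12(1^8,0^8)+\Z^{16}$. It has order $2$ since $2h\in D_{16}$.
Moreover, $|h|^2\in\Z$, and every vector of $h+D_{16}^+$ has eight coordinates
in $\frac12+\Z$. Hence (1) holds for any splitting $f$.

By Lemma \ref{Llift} (2), every element of $\tilde Q$ over a non-singular vector
has square $\zeta$. The elements over $0$ form the four-group
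$\langle z,\zeta\rangle$. Thus $B$ has exponent $2$.

For non-singular $p$, let $f(p)$ be the image of $\hat g$ in $B$, where $g\in Q$
lies over $p$. This is well defined since $\widehat{-g}=\hat g^{-1}$. By Lemmas
\ref{Llift} (1) and \ref{Ladd}, $f$ extends to a homomorphism $P\to B$. It is a
splitting because the non-singular vectors span $P$.

By Lemma \ref{Llift} (2), for non-singular $p$ the automorphisms $f(p)$ and
$zf(p)$ are conjugate to $t(h)$ with $h=\frac14(1^{16})$ and
$h=\frac14(5,1^{15})$, respectively. These vectors have norms $1$ and $5/2$. In
both cases, all coordinates of every vector of $h+D_{16}^+$ lie in
$\pm\frac14+\Z$, so every such vector has norm at least $1$. This proves (2).
Finally, the coset $(1,0^{15})+D_{16}^+$ has minimum norm $1$.
\end{proof}

\begin{remark}\label{RQ}
The preimage of $f(P)$ in $\tilde Q$ has order $2^{11}$ and does not contain
$z$. Hence it maps isomorphically onto $Q$. From now on, we use this to regard
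$Q$ as a subgroup of $\Spin(32)$. Then $-1\in Q$ is identified with $\zeta$, and
an element of $Q$ over $p\in P$ acts on $Y$ as $f(p)$.
\end{remark}

\section{$N=1$ VOSAs associated to a subgroup of $(2_+^{1+10})^3$}
In this section, we construct an extremal $N=1$ VOSA of central charge $48$.
Throughout, $F=F(32)^{\otimes3}$, with fermions $\psi_{i,x}$ for $1\le i\le3$
and $x\in\F_2^5$. By Lemma \ref{Ltau}, $F$ has the $N=1$ vector
\[
\tau=\sqrt{-1}\sum_{x\in\F_2^5}\tau_x,\qquad\text{where }
\tau_x=\psi_{1,x}\psi_{2,x}\psi_{3,x}.
\]

\subsection{The group $\Gamma$ and its invariants}
\begin{notation}
Let $\Gamma$ be the set of all elements
\[
(\varepsilon_1g(a_1,b),\ \varepsilon_2g(a_2,b),\ \varepsilon_3g(a_3,b))\in Q^3
\]
with $\varepsilon_i\in\{\pm1\}$, $\varepsilon_1\varepsilon_2\varepsilon_3=1$ and
$a_1+a_2+a_3=0$. By \eqref{Emult}, it is a subgroup of order $2^{17}$. Let
$Z=\Gamma\cap\{\pm1\}^3$, and let $\bar\Gamma=\Gamma/Z\subset P^3$. Then
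$\bar\Gamma$ is elementary abelian of order $2^{15}$.
\end{notation}

\begin{lemma}\label{Linv}
We have $(F^\Gamma)_{1/2}=(F^\Gamma)_1=0$ and $(F^\Gamma)_{3/2}=\C\tau$.
\end{lemma}
\begin{proof}
The elements of $\Gamma$ with $b=0$ act diagonally on the bases \eqref{basis}. A
monomial is fixed by $Z$ if and only if the numbers of its fermions from the
three tensor factors have the same parity. Among the monomials in \eqref{basis},
this leaves only the $\psi_{1,x}\psi_{2,y}\psi_{3,w}$. Such a monomial is fixed
by all elements with $b=0$ if and only if $a_1\cdot(x+w)+a_2\cdot(y+w)=0$ for
all $a_1,a_2$, that is, $x=y=w$. A general element of $\Gamma$ sends $\tau_x$ to
$\tau_{x+b}$. The lemma follows.
\end{proof}

\subsection{The quadratic space}
Set $X=Y^{\otimes3}$ and $\sigma=(z,z,z)\in\Aut(X)$. Let
\[
A=\{(f(p_1),f(p_2),f(p_3))\mid(p_1,p_2,p_3)\in\bar\Gamma\}\times
\langle\sigma\rangle\subset B^3.
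\]
It is an elementary abelian group of order $2^{16}$. By Remark \ref{RQ}, it is
generated by $\sigma$ and the image of $\Gamma$ in $\Aut(X)$. We set $W=X^A$.

\begin{lemma}\label{Lnu}
For every $g\in A$, we have $\nu(g)\in\Z$. If $g\notin\{1,\sigma\}$, then
$\nu(g)\ge4$.
\end{lemma}
\begin{proof}
The value $\nu(g)$ is the sum of the values of $\nu$ on the three components of
$g$. In particular, $\nu(\sigma)=3$. Let $g\notin\{1,\sigma\}$, and let
$(p_1,p_2,p_3)\neq0$ be its image in $\bar\Gamma$, where $p_i=(a_i,b)$. Since
$\sum_i\kappa(p_i)=(a_1+a_2+a_3)\cdot b=0$, the number of non-singular $p_i$ is
$0$ or $2$.

\smallskip
\noindent{\bf Case: all $p_i$ are singular.}
By Proposition \ref{PB}, each component contributes an integer. If $b\neq0$,
then all $p_i$ are non-zero. If $b=0$, then at least two are non-zero because
$a_1+a_2+a_3=0$. Hence $\nu(g)\ge2+2$.

\smallskip
\noindent{\bf Case: exactly two $p_i$ are non-singular.}
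The two corresponding components are either both of the form $f(p_i)$ or both
of the form $zf(p_i)$. By Proposition \ref{PB} (2), together they contribute an
integer which is at least $2$. Since $b\neq0$, the remaining $p_i$ is singular
and non-zero, so it also contributes an integer which is at least $2$.
\end{proof}

By Proposition \ref{Porb}, $W$ is of binary type and $\dim R(W)=32$.

\subsection{Construction of the extension}
Let us find an irreducible $W$-module containing $\tau$. Set
$\mathbf{v}=(1,0^{15})$ and $\mathbf{s}=\frac12(1^{16})$, and consider the odd
integral lattices
\[
K_0=D_{16}^{\oplus3}+\Z(\mathbf{v},\mathbf{v},\mathbf{v}),\qquad
K=K_0+\Z(\mathbf{s},\mathbf{s},0)+\Z(0,\mathbf{s},\mathbf{s}).
\]
The group $\Spin(32)^3$ acts on $V_K$, compatibly with the identifications
\[
V_{K_0}=F^Z\qquad\text{and}\qquad(V_K)_{\bar0}=X^{\langle\sigma\rangle}.
\]
In particular, the even part of $V_K^\Gamma$ is $W$. Every vector of
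$K\setminus K_0$ has $32$ coordinates in $\frac12+\Z$, so its norm is at least
$8$. Hence
\begin{equation}\label{Elow}
(V_K^\Gamma)_n=(F^\Gamma)_n\quad\text{for all }n<4.
\end{equation}
By Lemma \ref{Linv}, $(V_K^\Gamma)_{3/2}=\C\tau$. Since $W$ is rational, $\tau$
lies in an irreducible $W$-submodule $M$ of the odd part of $V_K^\Gamma$. Then
$W\oplus M$ is a subalgebra of $V_K^\Gamma$ with the $N=1$ vector $\tau$.

\begin{theorem}\label{T48}
There exists a unitary holomorphic $N=1$ VOSA $(V,\tau)$ of central charge $48$
such that $V_{1/2}=V_1=0$ and $V_{3/2}=\C\tau$.
\end{theorem}
\begin{proof}
By \cite{DM97}, $X^{\langle\sigma\rangle}$ is a direct sum of pairwise
non-isomorphic irreducible $W$-modules, indexed by the characters of
$A/\langle\sigma\rangle$. Hence $X^{\langle\sigma\rangle}=\fV(\cT)$ for a
totally singular subspace $\cT$ of $R(W)$ of dimension $15$. Set $m=[M]$. Since
$M$ lies in the untwisted $X^{\langle\sigma\rangle}$-module $(V_K)_{\bar1}$, we
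have $\cT\subset m^\perp$ by Remark \ref{Rloc}.

Let $[N]\in R(W)\setminus\cT^\perp$. By Proposition \ref{Porb} (1), $N$ occurs
in $X(g)$ for some $g\in A$. Both $X$ and $X(\sigma)$ are untwisted
$X^{\langle\sigma\rangle}$-modules, so $g\notin\{1,\sigma\}$ by Remark
\ref{Rloc}. By Lemma \ref{Lnu}, the lowest weight of $N$ is at least
$\nu(g)/2\ge2$.

Thus Theorem \ref{Tcrit} applies with $r=16$ and $\dim M_{3/2}=1$. It gives a
unitary holomorphic $N=1$ VOSA $(V,\tau)$ with $V_n=(W\oplus M)_n$ for $n<2$.
The assertion now follows from \eqref{Elow} and Lemma \ref{Linv}.
\end{proof}

Theorems \ref{T36} and \ref{T48} and Proposition \ref{Pframe} together complete
the proof of Theorem \ref{main}.

\begin{remark}\label{Rs}
We compare our examples with the characters in \cite[Section 3]{Wi}. Let
\[
J=\mathsf{q}^{-1/2}+276\,\mathsf{q}^{1/2}+2048\,\mathsf{q}
+11202\,\mathsf{q}^{3/2}+\cdots
\]
be the character of $V^{f\natural}$. For $k=3$ and $k=4$, the extremal
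characters with $s$ primary vectors of weight $k/2$ are
\[
J^3-828J-6143+s\quad\text{and}\quad J^4-1104J^2-8191J+107545+s.
\]
The numbers of Ramond ground states are then $95-s$ and $1+s$, respectively. The
Witten index has the same parity as this number, and it is conjectured to be
divisible by $24/\gcd(k,24)$ (\cite{GJF}). The conjecture therefore forces $s$
to be odd in both cases, and in particular non-zero (cf.\ \cite{Yo}).

The VOSA in Theorem \ref{T36} has $s=47$. The VOSA in Theorem \ref{T48} has
$s>0$, since it contains the conformal vectors of the three tensor factors of
$X$. We have not determined its value of $s$, which may depend on the subspace
$\cS$ chosen in Theorem \ref{Tcrit}.
\end{remark}

\end{document}
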